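\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Qn}{\mathcal{Q}_n}

\begin{document}

\title[Scalar multipliers and $\nu$-periodic problems]{Scalar Fourier multipliers and $\nu$-periodic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denk and Nau which characterizes the unique solvability of $\nu$-periodic boundary value problems with an operator coefficient in a UMD space by $\mathcal R$-boundedness. Using the mean value property of the resolvent, we reduce the theorem to Mikhlin's theorem for scalar symbols. No operator-valued multiplier theorem and no calculus of discrete derivatives is needed.
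\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the problem
\begin{equation}\label{bvp}
\begin{aligned}
 P(D)u+Q(D)Au&=f &&\text{in }\Qn:=(0,2\pi)^n,\\
 (D^\beta u)|_{x_j=2\pi}-e^{2\pi\nu_j}(D^\beta u)|_{x_j=0}&=0 &&(j=1,\dots,n,\ |\beta|<m_1).
\end{aligned}
\end{equation}
The data are a closed operator $A$ in a complex UMD space $X$, elliptic polynomials $P$ and $Q$ of degrees $m_1\ge m_2$, and a vector $\nu\in\C^n$; as usual, $D=-i\nabla$. For $n=1$, problem \eqref{bvp} contains the periodic evolution equations of first and second order studied in \cite{AB02} and \cite{KL06}. If $A$ is a differential operator on a domain $V$, it is a boundary value problem in the cylinder $\Qn\times V$.

Denk and Nau \cite[Theorem~3.6]{DN13} showed that \eqref{bvp} is uniquely solvable for all $f\in L^p(\Qn,X)$ exactly when the inverse of its symbol exists and satisfies an $\mathcal R$-bound. Our aim is a simpler proof of this result, which is stated in full as Theorem~\ref{main} below. We do not revisit the applications to parabolic problems given in \cite[Section~4]{DN13}. Numbered references to \cite{DN13} are to the arXiv version.

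The substantial part of the theorem is the sufficiency of the $\mathcal R$-bound. In \cite{DN13}, formulas are derived for the mixed differences of products and inverses of operator sequences. The resulting sums over decompositions of a multi-index are estimated, and the operator-valued Marcinkiewicz theorem of Bu and Kim \cite{BK04} is applied.

We use instead that the symbol involves $A$ only through the function $F(z)=z(z+A)^{-1}$ of one complex variable, evaluated at $z=P/Q$. By the mean value property, $F(P/Q)$ is an integral of \emph{constant} operators $F(z)$ against \emph{scalar} symbols. A single application of the definition of $\mathcal R$-boundedness then gives the required estimate (Proposition~\ref{key}). Thus we never form a difference or a derivative of an operator-valued symbol. The only multiplier theorem we quote is the classical one for scalar symbols, in which neither $A$ nor $\mathcal R$-boundedness occurs.

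Let us indicate the origin of the ingredients. The scalar theorem in UMD spaces goes back to McConnell \cite{McC84}, Bourgain \cite{Bou86} and Zimmermann \cite{Zim89}. Its operator-valued extensions are due to Weis \cite{Wei01}, Arendt and Bu \cite{AB02}, \v Strkalj and Weis \cite{SW07}, and Bu and Kim \cite{BK04}. Periodic estimates based on transference from the real line and a separation of low and high frequencies can be found in \cite{EKS22}.

The argument closest to ours is the construction of the operator-valued $H^\infty$-calculus by Kalton and Weis \cite[Section~4]{KW01}. From there we take the idea of folding an integral representation dyadically, writing the kernel as a square, and inserting signs; see also \cite{CPSW00}. That calculus was applied to cylindrical problems in \cite{NS12}, and we refer to \cite{Nau12} for a monograph on such problems. Kalton and Weis integrate over the boundary of a sector. No sector is available here, as the resolvent is controlled only at a discrete set of points. We therefore replace their Cauchy integral by a smooth mean over small discs, which has the further advantage that the dyadic pieces have disjoint supports. The enlargement of an $\mathcal R$-bounded set of resolvents by a Neumann series is a standard device (cf.\ \cite{Wei01}). For the necessity of the $\mathcal R$-bound we include the known short arguments of \cite{AB02}, \cite{CP01} and \cite{DN13}.

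\section{Scalar multipliers and $\mathcal R$-bounded resolvents}

Throughout, $X$ is a complex UMD space and $1<p<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Qn,X)$ with respect to normalized Lebesgue measure, $e_\bk(x):=e^{i\bk\cdot x}$ for $\bk\in\Z^n$, and $\hat f(\bk)$ for the mean of $e_{-\bk}f$. By Fej\'er's theorem, the trigonometric polynomials are dense in $L^p(\Qn,X)$, and a function is determined by its Fourier coefficients. For a trigonometric polynomial $f$ and a scalar or operator-valued function $M$ defined on the support of $\hat f$, put
\[
 T_Mf:=\sum_\bk e_\bk M(\bk)\hat f(\bk).
\]

\begin{definition}
a) We call $M\colon\Z^n\to\mathcal L(X)$ a Fourier multiplier if, for every $f\in L^p(\Qn,X)$, the sequence $M\hat f$ consists of the Fourier coefficients of a function in $L^p(\Qn,X)$. By the closed graph theorem, $T_M$ is then bounded for $\|\cdot\|_p$.

b) Let $\varepsilon_j$ be independent symmetric random signs. A set $\mathcal T\subset\mathcal L(X)$ is $\mathcal R$-bounded if there is a constant $C$ with
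\[
 \E\Big\|\sum_j\varepsilon_jT_jy_j\Big\|^p\le C^p\,\E\Big\|\sum_j\varepsilon_jy_j\Big\|^p
\]
for all finite sequences $T_j\in\mathcal T$, $y_j\in X$. The least such $C$ is denoted by $\mathcal R(\mathcal T)$.
\end{definition}

The $\mathcal R$-bound dominates the operator norm, it is subadditive and submultiplicative, and finite unions of $\mathcal R$-bounded sets are $\mathcal R$-bounded. We will also use Kahane's contraction principle:
\begin{equation}\label{kahane}
 \E\Big\|\sum_j\varepsilon_jc_jy_j\Big\|^p\le 2^p\,\E\Big\|\sum_j\varepsilon_jy_j\Big\|^p\qquad(c_j\in\C,\ |c_j|\le1).
\end{equation}
See \cite{HNVW16} for these facts. For a smooth scalar function $a$ on an open set $U\subset\R^n$, let
\[
 [a]:=\max_{|\gamma|\le n}\ \sup_{\xi\in U}\,|\xi|^{|\gamma|}|\partial^\gamma a(\xi)|.
\]
The next result is Mikhlin's theorem for scalar symbols, transferred to the torus.

\begin{theorem}[{\cite{Zim89}; \cite[Theorem~5.5.10 and Proposition~5.7.1]{HNVW16}}]\label{mikhlin}
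There is a constant $C=C(X,p,n)$ such that $\|T_af\|_p\le C[a]\,\|f\|_p$ for all $a\in C^\infty(\R^n)$ with $[a]<\infty$ and all $X$-valued trigonometric polynomials $f$.
\end{theorem}

For $r>0$ let $U_r:=\{\xi\in\R^n:|\xi|>r\}$, and let $\mathcal P_r$ be the space of $X$-valued trigonometric polynomials with $\hat f(\bk)=0$ for $|\bk|<2r$. Multiplying $a$ by a fixed smooth function which is $0$ for $|\xi|\le 3r/2$ and $1$ for $|\xi|\ge2r$, we obtain
\begin{equation}\label{scalar}
 \|T_af\|_p\le C[a]\,\|f\|_p\qquad(a\in C^\infty(U_r),\ f\in\mathcal P_r).
\end{equation}

Now let $A$ be a closed operator in $X$. On the open set of those $z\in\C$ for which $z+A\colon D(A)\to X$ is bijective, we consider the holomorphic function
\[
 F(z):=z(z+A)^{-1}\in\mathcal L(X).
\]

\begin{proposition}\label{key}
Let $\lambda\colon U_r\to\C\setminus\{0\}$ be smooth with
\begin{equation}\label{logder}
 |\xi|^{|\gamma|}|\partial^\gamma\lambda(\xi)|\le C|\lambda(\xi)|\qquad(\xi\in U_r,\ |\gamma|\le n).
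\end{equation}
Assume that $F$ is defined on $\Lambda:=\{\lambda(\bk):\bk\in\Z^n,\ |\bk|\ge2r\}$ and that $F(\Lambda)$ is $\mathcal R$-bounded. Then there is a constant $C'$ such that
\[
 \|T_{F\circ\lambda}f\|_p\le C'\|f\|_p\qquad(f\in\mathcal P_r).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: From points to discs.} Put $R:=\max\{1,\mathcal R(F(\Lambda))\}$ and $\eta:=1/(3R)$. For $\mu\in\Lambda$ and $|w-1|<\eta$ we have $\mu w+A=(1-(1-w)F(\mu))(\mu+A)$. Hence $F(\mu w)$ exists and
\[
 F(\mu w)=\sum_{\ell=0}^\infty w(1-w)^\ell F(\mu)^{\ell+1}.
\]
By \eqref{kahane}, the $\ell$-th terms form a set with $\mathcal R$-bound at most $\frac83R\,3^{-\ell}$. Summing over $\ell$, we see that $F$ has $\mathcal R$-bounded range on the open set
\[
 \Omega:=\{\mu w:\mu\in\Lambda,\ |w-1|<\eta\}.
\]
For the rest of the proof we set $F:=0$ outside $\Omega$, and we denote the $\mathcal R$-bound of $F(\C)$ by $R_1$.

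\emph{Step 2: The mean value formula.} Choose a real function $\theta\in C_c^\infty(\{|w-1|<\eta\})$ which depends only on $|w-1|$ and satisfies $\int\theta^2\,dw=1$. Here $dw$, and likewise $dz$, is planar Lebesgue measure. As $\eta\le\frac13$, the function $\varphi(w):=\theta(1/w)/|w|$ is smooth with compact support in $\{\frac34<|w|<\frac32\}$. For $\mu\in\Lambda$, the mean value property and the substitution $z=\mu w$ give
\[
 F(\mu)=\int_\C F(\mu w)\,\theta(w)^2\,dw=\int_\C F(z)\,\varphi(\mu/z)^2\,\frac{dz}{|z|^2}.
\]
We cut $\C\setminus\{0\}$ into dyadic annuli and use the dilation invariance of $dz/|z|^2$. For $f\in\mathcal P_r$ this yields, coefficient by coefficient,
\begin{equation}\label{rep}
 T_{F\circ\lambda}f=\int_{1\le|z|<2}\ \sum_{j\in J}F(2^jz)\,T_{a_{j,z}}^2f\ \frac{dz}{|z|^2},
 \qquad a_{j,z}(\xi):=\varphi\Big(\frac{\lambda(\xi)}{2^jz}\Big).
\end{equation}
The set $J\subset\Z$ can be taken finite, since $\hat f$ has finite support. The annulus has measure $2\pi\log2$, so it suffices to bound the integrand by $C\|f\|_p$ with $C$ independent of $z$, $J$ and $f$.

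\emph{Step 3: Inserting signs.} Fix $z$ and write $a_j:=a_{j,z}$, $F_j:=F(2^jz)$ and $w_j:=\lambda/(2^jz)$. On the support of $a_j$ we have $\frac34<|w_j|<\frac32$. This has two consequences. First, the supports of the $a_j$ are pairwise disjoint. Second, \eqref{logder} gives $|\partial^\gamma w_j(\xi)|\le C|\xi|^{-|\gamma|}$ there for $|\gamma|\le n$, so that $[a_j]=[\varphi\circ w_j]\le C$ by the chain rule, uniformly in $j$ and $z$. Consequently $[\sum_{j\in J}\varepsilon_ja_j]\le C$ for every choice of signs. By \eqref{scalar}, the operators
\[
 S_\varepsilon:=\sum_{j\in J}\varepsilon_jT_{a_j}
\]
have norm at most $K$ on $\mathcal P_r$, with $K$ independent of $\varepsilon$, $z$ and $J$. Since $a_ia_j=0$ for $i\ne j$, and since scalar multipliers commute with $F_j$,
\[
 \sum_{j\in J}F_jT_{a_j}^2f=S_\varepsilon\sum_{j\in J}\varepsilon_jF_jT_{a_j}f.
\]
We take the $p$-th power of the norm, average over the signs, and apply the definition of $R_1$ at each point of $\Qn$:
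\begin{align*}
 \Big\|\sum_{j\in J}F_jT_{a_j}^2f\Big\|_p^p
 &\le K^p\,\E\Big\|\sum_{j\in J}\varepsilon_jF_jT_{a_j}f\Big\|_p^p\\
 &\le (KR_1)^p\,\E\|S_\varepsilon f\|_p^p\le(K^2R_1)^p\|f\|_p^p.\qedhere
\end{align*}
\end{proof}

\section{Solvability of the $\nu$-periodic problem}

Let $P$ and $Q$ be complex polynomials on $\R^n$ of degrees $m_1\ge1$ and $0\le m_2\le m_1$. They are called elliptic if their principal parts have no zero in $\R^n\setminus\{0\}$. We equip $D(A)$ with the graph norm.

\begin{definition}
By $W^{m_1,p}_{\nu,per}(\Qn,X)$ we denote the closed subspace of $W^{m_1,p}(\Qn,X)$ determined by the boundary conditions in \eqref{bvp}. A solution of \eqref{bvp} is an element $u$ of the Banach space
\begin{gather*}
 Y:=W^{m_1,p}_{\nu,per}(\Qn,X)\cap W^{m_2,p}(\Qn,D(A)),\\
 \|u\|_Y:=\sum_{|\alpha|\le m_1}\|D^\alpha u\|_p+\sum_{|\beta|\le m_2}\|AD^\beta u\|_p,
\end{gather*}
such that $\mathcal A(D)u:=P(D)u+Q(D)Au=f$ almost everywhere.
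\end{definition}

Note that $\mathcal A(D)\colon Y\to L^p(\Qn,X)$ is bounded. For $\bk\in\Z^n$ we put
\[
 L_\bk:=P(\bk-i\nu)+Q(\bk-i\nu)A\in\mathcal L(D(A),X),
\]
the domain being $D(A)$ also when $Q(\bk-i\nu)=0$. If $L_\bk$ is bijective, then $L_\bk^{-1}\in\mathcal L(X,D(A))\subset\mathcal L(X)$ by the open mapping theorem, and we set $M_\alpha(\bk):=\bk^\alpha L_\bk^{-1}$.

\begin{theorem}[Denk and Nau]\label{main}
Let $A$ be a closed operator in a UMD space $X$, let $1<p<\infty$ and $\nu\in\C^n$, and let $P$ and $Q$ be elliptic. The following are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{bvp} has exactly one solution for every $f\in L^p(\Qn,X)$.
\item[(ii)] $L_\bk$ is bijective for all $\bk\in\Z^n$, and $M_\alpha$ is a Fourier multiplier whenever $|\alpha|=m_1$.
\item[(iii)] $L_\bk$ is bijective for all $\bk\in\Z^n$, and whenever $|\alpha|=m_1$, there is a finite set $G\subset\Z^n$ such that $\{M_\alpha(\bk):\bk\in\Z^n\setminus G\}$ is $\mathcal R$-bounded.
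\end{itemize}
\end{theorem}

\begin{proof}
We have $D^\alpha(e^{\nu\cdot x}v)=e^{\nu\cdot x}(D-i\nu)^\alpha v$. So the substitution $u=e^{\nu\cdot x}v$ turns \eqref{bvp} into the periodic problem for the polynomials $P(\cdot-i\nu)$ and $Q(\cdot-i\nu)$, with right-hand side $e^{-\nu\cdot x}f$. These polynomials have the same principal parts as $P$ and $Q$, and $L_\bk$ and $M_\alpha$ are unchanged. Hence we may assume $\nu=0$.

For $u\in Y$ we have $\hat u(\bk)\in D(A)$, and integration by parts, in which the boundary terms cancel, shows that
\begin{equation}\label{coeff}
 (D^\alpha u)^\wedge(\bk)=\bk^\alpha\hat u(\bk)\quad(|\alpha|\le m_1),\qquad
 (\mathcal A(D)u)^\wedge(\bk)=L_\bk\hat u(\bk).
\end{equation}
Moreover, $e_\bk y\in Y$ and $\mathcal A(D)(e_\bk y)=e_\bk L_\bk y$ for $y\in D(A)$.

(i) $\Rightarrow$ (ii): The last identity and uniqueness show that $L_\bk$ is injective. Solving \eqref{bvp} with $f=e_\bk y$, $y\in X$, and using \eqref{coeff}, we see that $L_\bk$ is surjective. If $u$ is the solution for an arbitrary $f$ and $|\alpha|=m_1$, then $D^\alpha u\in L^p(\Qn,X)$ has the Fourier coefficients $M_\alpha(\bk)\hat f(\bk)$ by \eqref{coeff}.

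(ii) $\Rightarrow$ (iii): Let $T:=T_{M_\alpha}$, and take finitely many $\bk_j\in\Z^n$ and $y_j\in X$. As $|e_{\bk_j}|=1$, two pointwise applications of \eqref{kahane} give
\[
 \E\Big\|\sum_j\varepsilon_jM_\alpha(\bk_j)y_j\Big\|^p
 \le2^p\,\E\Big\|T\sum_j\varepsilon_je_{\bk_j}y_j\Big\|_p^p
 \le4^p\|T\|^p\,\E\Big\|\sum_j\varepsilon_jy_j\Big\|^p.
\]

(iii) $\Rightarrow$ (i): Uniqueness is immediate from \eqref{coeff}. For a trigonometric polynomial $f$, the function
\[
 Sf:=\sum_\bk e_\bk L_\bk^{-1}\hat f(\bk)\in Y
\]
is a solution. It suffices to prove
\begin{equation}\label{apriori}
 \|Sf\|_Y\le C\|f\|_p,
\end{equation}
for then $S$ extends by density to a right inverse $L^p(\Qn,X)\to Y$ of $\mathcal A(D)$.

By ellipticity we can choose $r\ge1$ and $c>0$ such that $|P(\xi)|\ge c|\xi|^{m_1}$ and $|Q(\xi)|\ge c|\xi|^{m_2}$ on $U_r$, and such that the sets $G$ in (iii) lie in $\{|\bk|<2r\}$. Each of the finitely many frequencies with $|\bk|<2r$ contributes at most $C\|\hat f(\bk)\|\le C\|f\|_p$ to both $\|f\|_p$ and $\|Sf\|_Y$. It is therefore enough to prove \eqref{apriori} for $f\in\mathcal P_r$.

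If $N$ is a polynomial and $H\in\{P,Q\}$, the quotient rule gives
\[
 |\partial^\gamma(N/H)(\xi)|\le C|\xi|^{\deg N-\deg H-|\gamma|}\qquad(\xi\in U_r,\ |\gamma|\le n).
\]
Thus the symbols $a_\alpha:=\xi^\alpha/P$ $(|\alpha|\le m_1)$ and $b_\beta:=\xi^\beta/Q$ $(|\beta|\le m_2)$ satisfy $[a_\alpha],[b_\beta]<\infty$ on $U_r$. Also, $\lambda:=P/Q$ satisfies \eqref{logder}, because $|\xi|^{m_1-m_2}\le C|\lambda(\xi)|$.

For $|\bk|\ge2r$ the operator $\lambda(\bk)+A=Q(\bk)^{-1}L_\bk$ is bijective, and
\begin{equation}\label{identities}
 P(\bk)L_\bk^{-1}=F(\lambda(\bk)),\qquad Q(\bk)AL_\bk^{-1}=1-F(\lambda(\bk)).
\end{equation}
Let $k_j$ be a coordinate of $\bk$ of largest modulus, and let $\mathbf e_j$ be the $j$-th unit vector. Then
\[
 F(\lambda(\bk))=\frac{P(\bk)}{k_j^{m_1}}\,M_{m_1\mathbf e_j}(\bk),
\]
and the scalar factor is bounded uniformly in $\bk$. By (iii) and \eqref{kahane}, these operators form an $\mathcal R$-bounded set. Proposition~\ref{key} now shows that $g:=T_{F\circ\lambda}f\in\mathcal P_r$ satisfies $\|g\|_p\le C\|f\|_p$. By \eqref{identities},
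\[
 D^\alpha Sf=T_{a_\alpha}g\quad(|\alpha|\le m_1),\qquad
 AD^\beta Sf=T_{b_\beta}(f-g)\quad(|\beta|\le m_2),
\]
and \eqref{apriori} follows from \eqref{scalar}.
\end{proof}

\begin{remark}
a) The additional boundary conditions of \cite[Remark~3.7]{DN13} come for free. Indeed, the solution is a limit in $Y$ of functions $e^{\nu\cdot x}v$ with $D(A)$-valued trigonometric polynomials $v$, so that $Au\in W^{m_2,p}_{\nu,per}(\Qn,X)$.

b) In the arXiv version of \cite{DN13}, the $\mathcal R$-boundedness of $P(\bk-i\nu)L_\bk^{-1}$ is obtained by dividing by $\sum_jk_j^{m_1}$. For odd $m_1$ this sum may vanish at infinitely many $\bk$, as it does for $n=2$ and $P(\xi)=\xi_1+i\xi_2$. Dividing by the power of a largest coordinate covers this case as well.
\end{remark}

\end{document}
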